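\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\DD}{\dot\Delta}
\newcommand{\Sd}{\dot S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The sharp range of critical well-posedness for the inhomogeneous incompressible Navier--Stokes system with general viscosity}
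\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the inhomogeneous incompressible Navier--Stokes system in $\R^n$, $n\ge2$, with density-dependent viscosity and data $\rho_0-\bar\rho\in\dot B^{n/p}_{p,1}$, $u_0\in\dot B^{n/p-1}_{p,1}$. The density is bounded away from zero, but its variations may be large. We prove local well-posedness for $1\le p<2n$ and norm inflation for $p\ge2n$. In the first case the solution is global if $\|u_0\|\le C^{-1}\exp(-C\|\rho_0-\bar\rho\|)$. With a separate exponent $q$ for the density, the threshold is $1/p+1/q=1/n$. These results follow from a further one: if the solenoidal part of the initial momentum is prescribed instead of the initial velocity, the system is well posed for every $p<\infty$. The main tool is a maximal regularity estimate for the Stokes system with nonconstant coefficients. Its constant is independent of time and grows exponentially with the norm of the coefficients, and this growth is optimal.
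\begin{description}
\item[Keywords] Inhomogeneous Navier--Stokes system; variable viscosity; critical regularity; Lagrangian coordinates; norm inflation.
\item[MSC:] 35Q30, 76D03, 76D05
\end{description}
\end{abstract}

\section{Introduction}

An incompressible fluid of variable density filling $\R^n$, $n\ge2$, is governed by
\begin{equation}\label{NS}
\left\{\begin{array}{r}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv(\mu(\rho)D(u))+\nabla P=0,\\
\dv u=0,\\
(\rho,u)_{|t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $\mu$ is a smooth positive function on $(0,\infty)$ and $D(u)=\nabla u+\nabla u^T$. The theory of weak solutions is presented in \cite{Lions}, and unique solvability for smooth data goes back to \cite{LS}. The system is invariant under $(\rho,u)(t,x)\mapsto(\rho,\ell u)(\ell^2t,\ell x)$, which singles out the critical spaces
\[
\rho_0-\bar\rho\in B_q:=\dot B^{n/q}_{q,1}(\R^n),\qquad u_0\in Y_p:=\dot B^{n/p-1}_{p,1}(\R^n),
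\]
where $\bar\rho>0$ is a constant.

For densities close to $\bar\rho$, the critical theory was developed by Danchin \cite{Dan}, Abidi \cite{Abidi}, and Abidi and Paicu \cite{AP}. Danchin and Mucha \cite{DM} used Lagrangian coordinates to reach uniqueness for $q=p<2n$.

For large variations of the density and constant viscosity, see Abidi, Gui and Zhang \cite{AGZ1,AGZ2} and Zhai and Yin \cite{ZY}. In this setting H.~Xu \cite{Xu} proved a Stokes estimate that is uniform in time for $n=3$, $p=q=2$, and deduced global existence for small velocities. With constant viscosity one can also treat discontinuous densities \cite{Zhang,DW,HSWZZ}, or obtain existence for $C^1$ densities and velocities in $L^2\cap VMO^{-1}$ \cite{Hu}.

Less is known when both the density and the viscosity have large variations. Local well-posedness for $q=p$ was proved by Xu, Li and Zhai \cite{XLZ} for $n=2$, $1<p<4$, and by Burtea \cite{Bur} for $n=3$, $6/5<p<4$. The three-dimensional local result recalled in \cite[Section 3]{NW} allows $1<q\le p<6$ with $\frac12-\frac1p<\frac1q\le\frac1p+\frac13$, for densities in nonhomogeneous spaces; for $q=p$ it again stops at $p<4$. Niu and Wang \cite{NW} obtained global solutions for small $u_0\in Y_p$, $1<p\le9/2$. They require $q\le2$ and the noncritical hypotheses $\rho_0-\bar\rho\in L^q$, $\nabla\mu(\rho_0)\in L^r$ with $r>3$, and $u_0\in\dot H^{-2\delta}$ with $\delta>1/2$. On the negative side, Wan \cite{Wan} proved norm inflation for $n=3$ when one exponent equals $6$ and the other is larger. For compressible fluids see \cite{CMZ}, and \cite{IO} for the endpoint $p=2n$.

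The present paper closes the gap between these results. We obtain, in every dimension and for a general viscosity law,
\begin{itemize}
\item local well-posedness without smallness of the density, in the optimal range of exponents;
\item global existence for small velocities under critical hypotheses only;
\item a formulation of the Cauchy problem that is well posed for every finite exponent.
\end{itemize}

We fix constants $0<\rho_\star\le\bar\rho\le\rho^\star$ and always assume $\rho_\star\le\rho_0\le\rho^\star$. The letter $C$ denotes constants depending only on $n$, the exponents, $\mu$, $\rho_\star$ and $\rho^\star$. Given a bound $M$ for the critical norm of the coefficients, \emph{$K$ denotes any quantity of the form $Ce^{CM}$}. We write $\PP$ for the Leray projector and $\QQ=I-\PP$.

\begin{theorem}\label{T1}
Let $1\le q\le p<\infty$ satisfy
\begin{equation}\label{range}
\frac1q-\frac1p\le\frac1n<\frac1p+\frac1q ;
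\end{equation}
for instance, $q=p\in[1,2n)$. Let $\|\rho_0-\bar\rho\|_{B_q}\le M$ and let $u_0\in Y_p$ be divergence free. For some $T>0$, System \eqref{NS} has a unique solution such that
\[
\rho-\bar\rho\in\mathcal C_b([0,T);B_q),\qquad u\in\mathcal C_b([0,T);Y_p),\qquad(\partial_tu,\nabla^2u,\nabla P)\in L^1_T(Y_p).
\]
A finite $T$ can be chosen uniformly near the given data, and the solution then depends continuously on the data in these norms. Moreover, there is $K=Ce^{CM}$ such that, if $K\|u_0\|_{Y_p}\le1$, one can take $T=\infty$ and
\[
\|\rho-\bar\rho\|_{L^\infty(B_q)}\le CM,\qquad
\|u\|_{L^\infty(Y_p)}+\|(\partial_tu,\nabla^2u,\nabla P)\|_{L^1(Y_p)}\le K\|u_0\|_{Y_p}.
\]
\end{theorem}

The first inequality in \eqref{range} only serves to propagate the regularity of the density, and it can always be achieved by increasing $q$. The second one cannot be relaxed, not even to an equality.

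\begin{theorem}\label{T2}
Let $\frac1p+\frac1q\le\frac1n$ and $\max(p,q)<r<\infty$; for instance, $q=p\ge2n$. For every $\eps>0$ there are data $\rho_0-\bar\rho,\,u_0\in\mathcal S(\R^n)$ with $\dv u_0=0$, and times $0<t<T<\eps$, with the following properties. System \eqref{NS} has a solution on $[0,T)$ in the uniqueness class of Theorem \ref{T1} with $(r,n)$ in place of $(p,q)$, and
\[
\|\rho_0-\bar\rho\|_{B_q}+\|u_0\|_{Y_p}\le\eps,\qquad\|u(t)\|_{\dot B^{-1}_{\infty,1}}\ge\eps^{-1}.
\]
\end{theorem}

Since $Y_p\hookrightarrow\dot B^{-1}_{\infty,1}$, the $Y_p$ norm inflates as well. The only obstruction turns out to be the product $\rho_0u_0$. The weak form of \eqref{NS} involves $u_0$ only through $m_0=\PP(\rho_0u_0)$, so we take $m_0$ as the datum. Set
\[
[u]_T=\|u\|_{L^2_T(B_p)}+\|\nabla u\|_{L^1_T(B_p)},\qquad
\eps_T(g)=\sum_{j\in\mathbb Z}\min(1,2^j\sqrt T)\,2^{j(\frac np-1)}\|\DD_jg\|_{L^p}.
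\]
For $g\in Y_p$ we have $\eps_\infty(g)=\|g\|_{Y_p}$, and $\eps_T(g)\to0$ as $T\to0$.

\begin{definition}\label{def}
A solution on $[0,T)$ with data $(\rho_0,m_0)$ is a pair $(\rho,u)$ such that $\rho-\bar\rho\in\mathcal C_b([0,T);B_p)$, $[u]_T<\infty$, $\dv u=0$, $\partial_t\rho+\dv(\rho u)=0$, $\rho(0)=\rho_0$ and, for almost every $t$,
\begin{equation}\label{mom}
\PP(\rho u)(t)=m(t):=m_0+\int_0^t\PP\dv\big(\mu(\rho)D(u)-\rho u\otimes u\big)\,ds .
\end{equation}
\end{definition}

Because $B_p$ is an algebra, this makes sense for every $p<\infty$, and $m$ is continuous in $Y_p$ when $m_0\in Y_p$.

\begin{theorem}\label{T3}
Let $1\le p<\infty$, $\|\rho_0-\bar\rho\|_{B_p}\le M$, and let $m_0\in Y_p$ be divergence free. There is $K=Ce^{CM}$ such that, whenever $T\in(0,\infty]$ satisfies
\begin{equation}\label{small}
K\eps_T(m_0)\le1,
\end{equation}
there is a solution on $[0,T)$ with data $(\rho_0,m_0)$, and
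\[
\|\rho-\bar\rho\|_{L^\infty_T(B_p)}\le C\|\rho_0-\bar\rho\|_{B_p},\qquad[u]_T+\|m-m_0\|_{L^\infty_T(Y_p)}\le K\eps_T(m_0).
\]
Two solutions with the same data coincide on their common interval of existence. For finite $T$, the solution depends continuously, in the above norms, on data satisfying these hypotheses.
\end{theorem}

The value $p=\infty$ must be excluded even for constant density \cite{Wang}. Theorem \ref{T3} also covers the case $q>p$, $\frac1p+\frac1q>\frac1n$, because then $\PP(\rho_0u_0)\in Y_q$. In that case we obtain a unique solution with exponent $q$, and we do not claim that $u$ stays in $Y_p$. The idea of placing the hypothesis on $\PP(\rho_0u_0)$ already appears in \cite{HSWZZ}, where global existence is proved for constant viscosity when $\rho_0$ is close to $\bar\rho$ in $L^\infty$ and $\PP(\rho_0u_0)$ is small in $\dot B^{3/p-1}_{p,\infty}$.

As in \cite{DM,Bur}, we work in Lagrangian coordinates, where the density is independent of time. This leads to a Stokes system with nonconstant coefficients. For $p\ge2n$, elements of $B_p$ are not multipliers of $Y_p$, so the usual space $L^1_T(Y_p)$ for $\partial_tu$ and $\nabla P$ has to be abandoned. We use instead half a time derivative with values in $B_p$.

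All functions of time are extended by zero to $t<0$, and equations hold in the sense of distributions on $(-\infty,T)\times\R^n$. An initial momentum is thus a source term $\delta_0m_0$, where $\delta_0$ is the Dirac mass at $t=0$. Let $\HH_T$ be the space of sums $z=\sum_i\one_{I_i}(t)g_i$, with bounded intervals $I_i\subset[0,T)$, normed by
\[
\|z\|_{\HH_T}=\inf\sum_i|I_i|^{1/2}\|g_i\|_{B_p}.
\]
This is a vector-valued special atom space in the sense of \cite{dS}, and $\|z\|_{L^2_T(B_p)}\le\|z\|_{\HH_T}$. We also introduce the Banach spaces
\begin{align*}
\EE_T&=\{v\in\HH_T:\ \nabla v\in L^1_T(B_p)\},\\
\FF_T&=\{\partial_tG+\dv F:\ G\in\HH_T,\ F\in L^1_T(B_p)\},\\
\GG_T&=\{\partial_t\nabla\pi+\nabla Q:\ \nabla\pi\in\HH_T,\ Q\in L^1_T(B_p)\}.
\end{align*}
The last two are normed by the infimum over all representations.

\begin{theorem}\label{T4}
Let $1\le p<\infty$ and $T\in(0,\infty]$. Let $\rho(x)$, $\nu(x)$ take values in a compact interval $I_0\subset(0,\infty)$, with $\|\rho-\bar\rho\|_{B_p}+\|\nu-\bar\nu\|_{B_p}\le M$. Then
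\[
\LL(v,\nabla P)=\big(\partial_t(\rho v)-\dv(\nu D(v))+\nabla P,\ \QQ v\big)
\]
is an isomorphism from $\EE_T\times\GG_T$ onto $\FF_T\times\QQ\EE_T$, and $\|\LL^{-1}\|\le Ce^{CM}$ with $C=C(n,p,I_0)$.

Conversely, there is $c>0$ such that, for $\rho=1$, $T=\infty$ and every large $M$, some $\nu$ with $\frac12\le\nu\le\frac32$ and $\|\nu-1\|_{B_p}\le M$ gives $\|\LL^{-1}\|\ge e^{cM}$.
\end{theorem}

The corresponding estimate in \cite{Bur} grows exponentially in time, with a rate that depends on the profiles of the coefficients; see Remark \ref{classical}. The second part of Theorem \ref{T4} concerns the linear estimate only. We do not know whether the exponential smallness in Theorem \ref{T1} is necessary for global existence, and we do not address global existence for large two-dimensional data.

The key observation is that a localized energy estimate controls a solution at scale $2^{-j}$ by its frequencies below $2^j$. After freezing the coefficients, this gives a Gronwall inequality in $j$. The argument is a Littlewood--Paley analogue of the estimates of Dong and Kim \cite{DK} for coefficients of Dini mean oscillation. The passage from resolvent bounds to $L^1$ bounds in time follows the idea of Da Prato and Grisvard, as in \cite{DHMT,Xu}.

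Theorem \ref{T4} is proved in Section \ref{S2}, and the nonlinear results in Section \ref{S3}. The Appendix contains notation and auxiliary estimates.

\section{The Stokes system with nonconstant coefficients}\label{S2}

\subsection{Pressure estimates}

We study an equation of Beltrami type that contains both the pressure equation and the resolvent problem. Let $\Pi$ be a Fourier multiplier with a $d\times d$ symbol, let $b$ be a matrix-valued function, and assume that
\[
|\Pi(\xi)|\le1,\quad|\partial^\gamma\Pi(\xi)|\le C_\gamma|\xi|^{-|\gamma|},\qquad|b(x)|\le\kappa<1,\quad\|b-\bar b\|_{B_q}\le M .
\]
Here $|\cdot|$ is the operator norm on $\mathbb C^d$, $\bar b$ is a constant matrix and $1\le q<\infty$. In this subsection, constants may also depend on $d$, $\kappa$ and the $C_\gamma$. We set
\[
LU=U-\Pi(bU),\qquad\beta_k=2^{kn/q}\|\DD_kb\|_{L^q},\qquad\phi_j(x)=2^{jn}\langle2^jx\rangle^{-4n}.
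\]
If $f=LU$ and $c$ is a constant matrix with $|c|\le\kappa$, then $(I-\Pi c)U=f+\Pi((b-c)U)$. The symbol $(I-\Pi(\xi)c)^{-1}$ satisfies Mikhlin bounds uniformly in $c$. Therefore
\begin{equation}\label{freeze}
\DD_jU=g_j^c*\DD_jf+k_j^c*((b-c)U),\qquad|g_j^c|+|k_j^c|\le C\phi_j,
\end{equation}
where $k_j^c$ is the kernel of $\DD_j(I-\Pi c)^{-1}\Pi$. When evaluating \eqref{freeze} at a point, we may let $c$ depend on that point.

\begin{proposition}\label{Pinf}
For $U\in\mathcal S_0$, $f=LU$ and $2\le r<\infty$,
\begin{equation}\label{inf}
\|U\|_{\dot B^0_{\infty,1}}\le K\|f\|_{\dot B^0_{\infty,1}},\qquad\sup_j2^{-jn/r}\|\Sd_jU\|_{L^\infty}\le K\|f\|_{L^r}.
\end{equation}
By density, the second inequality holds for all $U\in L^r$.
\end{proposition}

\begin{proof}
Put $\NN_j(g)=\|\phi_j*|g|^2\|_{L^\infty}^{1/2}$. By H\"older's inequality,
\begin{equation}\label{Nj}
\NN_j(g)\le C2^{jn/r}\|g\|_{L^r},\qquad2\le r\le\infty .
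\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{loc}
\NN_j(U)\le C\|\Sd_jU\|_{L^\infty}+C\NN_j(f-\Sd_jf).
\end{equation}
The hypotheses are invariant under dyadic dilations, so we take $j=0$. Then
\[
U=\Sd_0U+(f-\Sd_0f)+\Pi^h(bU),\qquad\Pi^h=(I-\Sd_0)\Pi=\sum_{k\ge0}\DD_k\Pi,
\]
and $\Pi^h$ has norm at most $1$ on $L^2$. For $0<\delta\le1$, the weight $w(x)=\langle\delta(x-x_0)\rangle^{-2n}$ satisfies
\[
|w(x)/w(y)-1|\le C\delta|x-y|\langle x-y\rangle^{2n}.
\]
The kernel of $\DD_k\Pi$ is bounded by $C\phi_k$, so Young's inequality gives $\|[w,\DD_k\Pi]g\|_{L^2}\le C\delta2^{-k}\|wg\|_{L^2}$ for $k\ge0$. Hence $\|w\Pi^h(bU)\|_{L^2}\le(1+C\delta)\kappa\|wU\|_{L^2}$. We fix $\delta$ so that $(1+C\delta)\kappa<1$ and absorb this term. Since $w^2\simeq\phi_0(\cdot-x_0)$, taking the supremum over $x_0$ gives \eqref{loc}.

\emph{Step 2.} We evaluate \eqref{freeze} at $x$, taking for $c$ the mean of $b$ with respect to $\phi_j(x-y)\,dy$. Then $|c|\le\kappa$, and
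\begin{align*}
\big(\phi_j*|b-c|^2\big)^{1/2}(x)&\le C\big(\phi_j*|b-\Sd_jb(x)|^2\big)^{1/2}(x)\le C\omega_j,\\
\omega_j&:=\NN_j(b-\Sd_jb)+2^{-j}\|\nabla\Sd_jb\|_{L^\infty}.
\end{align*}
By \eqref{Nj} and Bernstein's inequality,
\[
\omega_j\le C\sum_{k\ge j}2^{(j-k)n/\max(q,2)}\beta_k+C\sum_{k<j}2^{k-j}\beta_k,\qquad\text{so}\qquad\sum_j\omega_j\le CM .
\]
The Cauchy--Schwarz inequality in \eqref{freeze} yields $\|\DD_jU\|_{L^\infty}\le C\|\DD_jf\|_{L^\infty}+C\omega_j\NN_j(U)$.

\emph{Step 3.} Let $y_j=\sum_{k<j}\|\DD_kU\|_{L^\infty}$. This vanishes for very negative $j$ and dominates $\|\Sd_jU\|_{L^\infty}$. The first two steps give
\[
y_{j+1}\le(1+C\omega_j)y_j+C\|\DD_jf\|_{L^\infty}+C\omega_j\NN_j(f-\Sd_jf).
\]
Consequently
\[
y_j\le K\sum_{k<j}\big(\|\DD_kf\|_{L^\infty}+\omega_k\NN_k(f-\Sd_kf)\big).
\]
Both inequalities in \eqref{inf} now follow from \eqref{Nj} and Bernstein's inequality.
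\end{proof}

\begin{lemma}\label{tame}
Let $q\le p<\infty$, $p\le p_1\le\infty$, $\frac1{q_1}:=\frac1q+\frac1{p_1}\le1$ and $0\le\sigma<n/q_1$. Set $Z=\dot B^{n/p-\sigma}_{p,1}$. For $U\in\mathcal S_0$,
\[
\|U\|_Z\le C\|LU\|_Z+CM\|U\|_*,\qquad\|U\|_*:=\sup_k2^{k(n/p_1-\sigma)}\|\Sd_kU\|_{L^{p_1}}.
\]
\end{lemma}

\begin{proof}
Fix an integer $N\ge2$. For given $j$, write $b=b^\flat+b^\sharp$ with $b^\sharp=\sum_{k\ge j-N}\DD_kb$. Evaluate \eqref{freeze} at $x$ with $c=b(x)$, and split
\[
b(y)-b(x)=\big(b^\flat(y)-b^\flat(x)\big)-b^\sharp(x)+b^\sharp(y).
\]
Call $I_1,I_2,I_3$ the corresponding parts of the last term of \eqref{freeze}, and let $s=n/p-\sigma$.

By spectral localization, $U$ may be replaced in $I_1$ and $I_2$ by $\tilde U_j=\sum_{|i-j|\le2}\DD_iU$. Since $\|\nabla b^\flat\|_{L^\infty}\le C2^{j-N}$, we have
\[
\|I_1\|_{L^p}\le C2^{-N}\|\tilde U_j\|_{L^p},
\]
with $C$ independent of $N$. Next,
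\[
2^{js}\|I_2\|_{L^p}\le C2^{js}\|b^\sharp\|_{L^p}\|\tilde U_j\|_{L^\infty}\le C\|U\|_*\sum_{k\ge j-N}2^{(j-k)n/p}\beta_k .
\]
In the term of $I_3$ containing $\DD_kb$, we may replace $U$ by $\Sd_{k+N+3}U$. As $q_1\le p$, the inequalities of Young and H\"older give
\begin{align*}
2^{js}\|I_3\|_{L^p}&\le C2^{j(n/q_1-\sigma)}\sum_{k\ge j-N}\|\DD_kb\|_{L^q}\|\Sd_{k+N+3}U\|_{L^{p_1}}\\
&\le C_N\|U\|_*\sum_{k\ge j-N}2^{(j-k)(n/q_1-\sigma)}\beta_k .
\end{align*}
We sum over $j$ and choose $N$ large enough to absorb the contribution of $I_1$.
\end{proof}

\begin{proposition}\label{Piso}
Let $q=p$, $0\le\sigma\le1$ and $\sigma<n/p$. Then $L$ is an automorphism of $Z=\dot B^{n/p-\sigma}_{p,1}$, and $\|L^{-1}\|\le K$. It is also an automorphism of the intersection of two such spaces, and of $Z\cap L^2$.
\end{proposition}

\begin{proof}
The operator $L$ is bounded on $Z$ by Proposition \ref{prod}. Apply Lemma \ref{tame} with $p_1=\infty$, and bound $\|U\|_*$ by Proposition \ref{Pinf}. Here we use $Z\hookrightarrow\dot B^0_{\infty,1}$ if $\sigma=0$, and $Z\hookrightarrow L^{n/\sigma}$ with $n/\sigma\ge2$ otherwise. This gives $\|U\|_Z\le K\|LU\|_Z$ on $\mathcal S_0$, hence on $Z$. In $L^2$ we have $(1-\kappa)\|U\|_{L^2}\le\|LU\|_{L^2}$.

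These bounds hold uniformly for the coefficients $\bar b+\theta(b-\bar b)$, $0\le\theta\le1$. For $\theta=0$ the inverse is a Mikhlin multiplier. The method of continuity concludes the proof in each of the spaces considered.
\end{proof}

The next result amounts to solving the pressure equation. It is needed to recover the velocity from the momentum. Its proof uses the gain in the commutator $[\PP,\rho]$, as in \cite{Bur}.

\begin{proposition}\label{Ppress}
Let $q\le p<\infty$, $\frac1p+\frac1q>\frac1n$, $\rho_\star\le\rho\le\rho^\star$ and $\|\rho-\bar\rho\|_{B_q}\le M$. The map $u\mapsto\PP(\rho u)$ is an automorphism of $\PP B_p$, of $\PP Y_p$ and of their intersection. Its inverse has norm at most $K$.
\end{proposition}

\begin{proof}
Take $\Pi=\PP$ and $b=(1-\rho/\rho^\star)I$. Then $\QQ L=\QQ$, and $\rho^\star Lu=\PP(\rho u)$ for divergence free $u$. The assertion for $B_p$ thus follows from Proposition \ref{Piso}. By the method of continuity, it remains to prove that $\|u\|_{Y_p}\le K\|m\|_{Y_p}$ when $u\in\PP\mathcal S_0$ and $m=\PP(\rho u)$.

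Let $u^0=\PP(m/\rho)$. Then $\|u^0\|_{Y_p}\le K\|m\|_{Y_p}$, $u-u^0\in L^n$, and
\[
\PP\big(\rho(u-u^0)\big)=\PP\big(\rho\QQ(m/\rho)\big)=[\PP,\rho-\bar\rho]\QQ(m/\rho).
\]
By Proposition \ref{comm}, the $L^n$ norm of this field is at most $K\|m\|_{Y_p}$. Applying \eqref{inf} to $u-u^0$ with $r=n$, we get $\|u\|_{\dot B^{-1}_{\infty,\infty}}\le K\|m\|_{Y_p}$.

We now use Lemma \ref{tame} with $\sigma=1$. If $q<n$ we take $p_1=\infty$. Otherwise we take $p_1\in(p,\infty)$ with $\frac1{p_1}+\frac1q>\frac1n$. In both cases $n/p_1<1$, so
\[
\|u\|_*\le C\|u\|_{\dot B^{n/p_1-1}_{p_1,\infty}}\le C\|u\|_{Y_p}^{p/p_1}\|u\|_{\dot B^{-1}_{\infty,\infty}}^{1-p/p_1}.
\]
Young's inequality completes the proof.
\end{proof}

\subsection{Preliminary results on the evolution problem}

From now on $B=B_p$ and $Y=Y_p$, and $\rho,\nu$ are as in Theorem \ref{T4}. We fix $\sigma=\frac12\min(1,n/p)$ and set $B^-=\dot B^{n/p-\sigma}_{p,1}$.

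\begin{proposition}\label{Pres}
Let $\lambda\neq0$ with $|\arg\lambda|\le3\pi/4$, let $Z\in\{B,B^-\}$, and let $g=g_0+\dv g_1$ with $g_0,g_1\in Z$. The problem
\begin{equation}\label{resolv}
\PP\big(\lambda\rho u-\dv(\nu D(u))\big)=\PP g,\qquad\dv u=0
\end{equation}
has a unique solution $u=\RR(\lambda)g$ with $u,\nabla u\in Z$, and
\begin{equation}\label{resest}
|\lambda|^{1/2}\|u\|_Z+\|\nabla u\|_Z\le K\big(|\lambda|^{-1/2}\|g_0\|_Z+\|g_1\|_Z\big).
\end{equation}
If $g_0,g_1\in B\cap B^-$, the solutions in the two spaces agree.
\end{proposition}

\begin{proof}
Write $\lambda=\tau^2e^{i\theta}$ with $\tau>0$, and let $\Lambda u=(\tau u,D(u)/\sqrt2)$. Its adjoint is $\Lambda^*(z,F)=\tau z-\dv(F+F^T)/\sqrt2$, and $\Lambda^*\Lambda=\tau^2-\Delta$ on divergence free fields. Hence
\[
\Pi=\Lambda\PP(\tau^2-\Delta)^{-1}\Lambda^*
\]
is an orthogonal projector. Its symbol depends only on $\xi/\tau$, so it satisfies Mikhlin bounds uniformly in $\tau$.

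With $a=\operatorname{diag}(e^{i\theta}\rho,\nu)$ we have $\Lambda^*a\Lambda u=\lambda\rho u-\dv(\nu D(u))$. Put
\[
b=I-\delta e^{-i\theta/2}a=\operatorname{diag}\big(1-\delta e^{i\theta/2}\rho,\ 1-\delta e^{-i\theta/2}\nu\big).
\]
Since $|\theta|/2\le3\pi/8$, a small $\delta$ depending only on $I_0$ gives $|b|\le\kappa<1$. For $U=\Lambda u$, problem \eqref{resolv} is equivalent to
\[
U-\Pi(bU)=\delta e^{-i\theta/2}\Lambda\PP(\tau^2-\Delta)^{-1}g .
\]
Any solution $U\in Z$ of this equation is of the form $\Lambda u$ with $\dv u=0$. The right-hand side is bounded in $Z$ by $C(\tau^{-1}\|g_0\|_Z+\|g_1\|_Z)$. We conclude by Proposition \ref{Piso} and the identity $\nabla u=\nabla\Delta^{-1}\dv D(u)$.
\end{proof}

The operator in \eqref{resolv} is affine in $\lambda$. So $\RR$ is holomorphic, and $\RR'=-\RR\rho\RR$. Let $\Gamma_t$ be the boundary of $\{|\arg\lambda|\le2\pi/3\}\setminus\{|\lambda|<1/t\}$, oriented upwards. We set $W(t)=0$ for $t<0$, and
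\[
W(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}\RR(\lambda)\,d\lambda\qquad(t>0).
\]
From \eqref{resest} we get, for $k=0,1,2$,
\begin{equation}\label{semi}
\|W^{(k)}(t)g\|_B+t^{1/2}\|\nabla W^{(k)}(t)g\|_B\le Kt^{-k}\|g\|_B,\qquad\|W(t)g\|_B\le Kt^{-1/2}\|g\|_Y .
\end{equation}
For $g\in B$, the Laplace transform of $v=W(\cdot)g$ is $\RR(\lambda)g$; see \cite[Theorem 2.6.1]{ABHN}. By injectivity of the Laplace transform,
\begin{equation}\label{Weq}
\PP(\rho v)(t)=\PP g+\int_0^t\PP\dv(\nu D(v))\,ds,\qquad\dv v=0 .
\end{equation}

\begin{proposition}\label{PL1}
For $g\in Y$,
\[
\int_0^\infty\big(\|\nabla W(t)g\|_B+t^{1/2}\|W'(t)g\|_B\big)\,dt\le K\|g\|_Y .
\]
In particular, \eqref{Weq} and the formula for the Laplace transform extend to $g\in Y$.
\end{proposition}

\begin{proof}
It suffices to treat a single dyadic block $g$ of frequency $2^j$. By \eqref{semi}, the integral over $(0,4^{-j})$ is at most $K2^{-j}\|g\|_B\le K\|g\|_Y$.

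For larger times, write $g=\dv F$ with $\|F\|_{B^-}\le C2^{-j\sigma}\|g\|_Y$. By interpolation and \eqref{resest} in $B^-$,
\[
\|\RR(\lambda)g\|_B\le C\|\RR(\lambda)g\|_{B^-}^{1-\sigma}\|\nabla\RR(\lambda)g\|_{B^-}^{\sigma}\le K|\lambda|^{-1/2}(4^{-j}|\lambda|)^{\sigma/2}\|g\|_Y .
\]
Then \eqref{resest} in $B$ gives $\|\nabla\RR'(\lambda)g\|_B\le K|\lambda|^{-1}(4^{-j}|\lambda|)^{\sigma/2}\|g\|_Y$. We insert these bounds in
\[
W'(t)=\frac1{2\pi i}\int_{\Gamma_t}\lambda e^{\lambda t}\RR(\lambda)\,d\lambda,\qquad W(t)=-\frac1{2\pi it}\int_{\Gamma_t}e^{\lambda t}\RR'(\lambda)\,d\lambda .
\]
The integrand in the statement is then at most $Kt^{-1}(4^jt)^{-\sigma/2}\|g\|_Y$. Its integral over $(4^{-j},\infty)$ is at most $K\|g\|_Y$.
\end{proof}

We next collect the properties of $\HH_T$. Restriction to a shorter interval does not increase the norm. Translations to the right are contractions of $\HH_T$, $\EE_T$ and $\FF_T$, and they are strongly continuous, as one checks on atoms. Fix a smooth probability density $\eta$ supported in $(0,1)$. We write $z_\eps$ for the time convolution of $z$ with $\eta_\eps=\eps^{-1}\eta(\cdot/\eps)$.

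\begin{lemma}\label{LH}
\begin{enumerate}
\item[(i)] If $z$ is locally absolutely continuous on $(a,b]$, with $a\ge0$, then
\[
\|\one_{(a,b)}z\|_{\HH_\infty}\le(b-a)^{1/2}\|z(b)\|_B+\int_a^b(t-a)^{1/2}\|z'(t)\|_B\,dt .
\]
For $b=\infty$ this holds without the first term, provided $z(t)\to0$ as $t\to\infty$.
\item[(ii)] If $A(t)=\int_0^tA'(s)\,ds$ with $A'\in L^1_T(B)$, then $\|Az\|_{\HH_T}\le C\|A'\|_{L^1_T(B)}\|z\|_{\HH_T}$.
\item[(iii)] For such $A$ and for $z\in L^2_T(B)$, we have $(Az)_\eps-Az_\eps\to0$ in $\HH_T$ as $\eps\to0$.
\item[(iv)] For $g\in Y$, we have $\|\delta_0g\|_{\FF_T}\le C\eps_T(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\one_{(a,b)}z=\one_{(a,b)}z(b)-\int_a^b\one_{(a,s)}z'(s)\,ds$. Part (ii) follows by applying (i) to each atom.

For (iii), write
\[
(Az)_\eps-Az_\eps=-\int_0^TA'(s)k_s\,ds,\qquad k_s(t)=\one_{t>s}\int_{-\infty}^s\eta_\eps(t-\tau)z(\tau)\,d\tau .
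\]
The function $k_s$ vanishes for $t\ge s+\eps$. For $t>s$, its derivative is bounded in $B$ by $C\eps^{-2}\int_{s-\eps}^s\|z\|_B$. By (i), $\|k_s\|_{\HH_T}\le C\|z\|_{L^2(s-\eps,s;B)}$, which tends to zero uniformly in $s$.

For (iv), let $g_j=\DD_jg$, so that $\|g_j\|_B\simeq2^j\|g_j\|_Y$. If $4^jT\le1$, use $\delta_0g_j=\partial_t(\one_{(0,T)}g_j)$ on $(-\infty,T)$. Otherwise use
\[
\delta_0g_j=\partial_t\big(\one_{t>0}(1-4^jt)_+\,g_j\big)+4^j\one_{(0,4^{-j})}g_j,
\]
together with (i) and $Y=\dv B$. Then sum over $j$.
\end{proof}

\subsection{The proof of Theorem \ref{T4}}

\subsubsection{The existence part}

The operator $\LL$ is clearly bounded. We solve $\LL(v,\nabla P)=(f,R)$. Replacing $v$ by $v-R$ changes $f$ by an element of $\FF_T$ of norm at most $K\|R\|_{\EE_T}$, so we may assume $R=0$.

Let $f=\partial_tG+\dv F$. It is enough to find a divergence free $v\in\EE_T$ that solves the equation projected by $\PP$. The pressure is then given by
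\[
\nabla P=\partial_t\QQ(G-\rho v)+\QQ\dv(F+\nu D(v))\in\GG_T .
\]

By Proposition \ref{PL1}, \eqref{semi} and Lemma \ref{LH}(i), we have $\|W(\cdot)g\|_{\EE_\infty}\le K\|g\|_Y$. The source $\dv F$ is therefore handled by the Bochner integral $\int_0^TW(\cdot-s)\dv F(s)\,ds$. Its $\EE_T$ norm is at most $K\|F\|_{L^1_T(B)}$.

For the source $\partial_tG$, it suffices to treat an atom, and by translation we take $G=\one_{(0,h)}g$. A solution is $v(t)=W(t)g-W(t-h)g$. For $t\ge2h$, \eqref{semi} gives
\[
t\|v(t)\|_B+t^{3/2}\|\nabla v(t)\|_B+t^2\|v'(t)\|_B\le Kh\|g\|_B .
\]
By Lemma \ref{LH}(i), the function $\one_{(2h,\infty)}v$ has norm at most $Kh^{1/2}\|g\|_B$ in $\EE_\infty$. The same bound for $\one_{(0,2h)}W(t)g$ and $\one_{(h,2h)}W(t-h)g$ follows directly from \eqref{semi} and Lemma \ref{LH}(i). Summing over atoms gives a solution with the announced estimate.

\subsubsection{Uniqueness}

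Suppose that $\LL(v,\nabla P)=0$. We may assume $T<\infty$. Then $\dv v=0$ and
\[
\PP(\rho v)(t)=m(t):=\int_0^t\PP\dv(\nu D(v))\,ds,\qquad m\in\mathcal C([0,T];Y).
\]
For $\lambda>0$, an integration by parts and Proposition \ref{Pres} give
\[
\int_0^Te^{-\lambda t}v(t)\,dt=-e^{-\lambda T}\RR(\lambda)m(T).
\]
The right-hand side is the Laplace transform of $-W(t-T)m(T)$, which vanishes on $(0,T)$. Hence $v=0$, and then $\nabla P=0$.

\begin{remark}\label{classical}
Let $p<2n$, $f\in L^1(\R_+;Y)$ and $u_0\in\PP Y$. Apply the above with the source $f+\delta_0\PP(\rho u_0)$, and then use Proposition \ref{Ppress}. The solution of $\rho\partial_tu-\dv(\nu D(u))+\nabla P=f$, $\dv u=0$, $u(0)=u_0$ satisfies
\[
\|u\|_{L^\infty(\R_+;Y)}+\|(\partial_tu,\nabla^2u,\nabla P)\|_{L^1(\R_+;Y)}\le K\big(\|u_0\|_Y+\|f\|_{L^1(\R_+;Y)}\big).
\]
This is the estimate of \cite{Bur} without growth in time.
\end{remark}

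\subsubsection{Optimality of the constant}

Let $\rho=1$ and $\nu=1-b$, with $b$ scalar and $|b|\le1/2$. On symmetric matrix fields, $\Pi F=D(\Delta^{-1}\PP\dv F)$ is the orthogonal projector onto the fields $D(u)$ with $\dv u=0$. Let $f=D(u)$ with $u\in\mathcal C_c^\infty$ divergence free, and put
\[
v=-W(t)\dv f,\qquad U=\int_0^\infty D(v)\,dt .
\]
Letting $t\to\infty$ in \eqref{Weq} gives $U-\Pi(bU)=f$. By Proposition \ref{Piso}, $U\in B\cap L^2$. By Lemma \ref{LH}(iv),
\begin{equation}\label{lower}
|U(0)|\le C\|\LL^{-1}\|\,\|f\|_B .
\end{equation}

We first build a single layer that amplifies $U(0)$. Let $\mathfrak S$ be the space of real symmetric trace-free matrices. For $E=e_1\otimes e_2+e_2\otimes e_1$, the function $\langle\Pi(\xi)E,E\rangle$ is positive at $\xi=e_1$ and vanishes at $\xi=e_1+e_2$. Its inverse Fourier transform is therefore not supported at the origin. Thus there is a real $\zeta\in\mathcal C_c^\infty(\{1<|x|<2\})$ such that the symmetric map $\Gamma_1:E\mapsto\Pi(\zeta E)(0)$ on $\mathfrak S$ has a positive eigenvalue.

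For small $\delta>0$ and $E\in\mathfrak S$, let $V_E\in L^2$ solve $V_E=\Pi(\delta\zeta(E+V_E))$, and define $\Gamma E=E+V_E(0)$. The kernel of $\Pi$ is square integrable on $\{|x|\geq1\}$, so $\Gamma=I+\delta\Gamma_1+O(\delta^2)$. We fix $\delta$ so that $\delta|\zeta|\le1/2$ and $\Gamma$ has spectral radius $\gamma>1$.

We now nest $N$ such layers. Choose a unit $E\in\mathfrak S$ with $|\Gamma^NE|\ge\gamma^N$, and choose $f$ as above with $f(0)=E$ and $\|f\|_B\le C$. Put
\[
b_k(x)=\delta\sum_{i=1}^k\zeta(\ell_ix),\qquad U_k=(I-\Pi b_k)^{-1}f,\qquad U_0=f,
\]
where $\ell_{i+1}\ge2\ell_i$. Then $|b_k|\le1/2$ and $\|b_k\|_B\le Ck$.

We claim that $U_{k+1}(0)\to\Gamma U_k(0)$ as $\ell=\ell_{k+1}\to\infty$. The function $V^\ell=(U_{k+1}-U_k)(\cdot/\ell)$ satisfies
\[
V^\ell=\Pi g^\ell,\qquad g^\ell=\big(b_k(\cdot/\ell)+\delta\zeta\big)V^\ell+\delta\zeta\,U_k(\cdot/\ell).
\]
Here $b_k(\cdot/\ell)\to0$ pointwise and boundedly, and $\zeta U_k(\cdot/\ell)\to\zeta U_k(0)$ in $L^2$. The $L^2$ estimate then gives $V^\ell\to V_{U_k(0)}$ in $L^2$, so $g^\ell$ converges in $L^2$ as well. As $g^\ell$ vanishes on the unit ball, $V^\ell(0)\to V_{U_k(0)}(0)$. This proves the claim.

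Choosing $\ell_1,\dots,\ell_N$ successively, we achieve $|U_N(0)|\ge\gamma^N/2$. With $\nu=1-b_N$ and $N$ the integer part of $M/C$, inequality \eqref{lower} completes the proof of Theorem \ref{T4}.

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S3}

\subsection{The linear theory}

Let $\|\rho_0-\bar\rho\|_B\le M$ and $\nu_0=\mu(\rho_0)$, and let $\LL$ be the Stokes operator with these coefficients. For a vector field $v$ with $[v]_T$ small, set
\[
X(t,y)=y+\int_0^tv(s,y)\,ds,\qquad J=\det\nabla X,\qquad A=J(\nabla X)^{-1}.
\]
We do not assume that $J=1$. Since $B$ is a Banach algebra,
\begin{equation}\label{Aest}
\|(A-I,J^{-1}-1)\|_{L^\infty_T(B)}+\|\partial_tA\|_{L^1_T(B)}\le C[v]_T .
\end{equation}
The differences of these quantities for two small fields $v,v'$ are likewise bounded by $C[v-v']_T$.

The first task is to define $A^T\nabla P$ when $\nabla P$ contains a time derivative. The product $\partial_tA^T\nabla\pi$ need not be integrable in time, but it is the divergence of an integrable field. Put
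\[
\Theta_v(z)=J^{-1}\big(A^Tz\otimes v-(v\cdot A^Tz)I\big)A^T,\qquad\|\Theta_v(z)\|_{L^1_T(B)}\le C[v]_T\|z\|_{L^2_T(B)} .
\]
For $\nabla P=\partial_t\nabla\pi+\nabla Q$, we define
\begin{equation}\label{gradv}
\nabla_vP=\partial_t(A^T\nabla\pi)-\dv\Theta_v(\nabla\pi)+\dv(QA^T).
\end{equation}

\begin{lemma}\label{gauge}
For almost every $t$ and every $\pi\in\mathcal C^1(\R^n)$, we have $\partial_tA^T\nabla\pi=\dv\Theta_v(\nabla\pi)$. Moreover, \eqref{gradv} does not depend on the representation of $\nabla P\in\GG_T$.
\end{lemma}

\begin{proof}
At a fixed time, we may assume by mollification that $X$, $v$ and $\pi$ are smooth. Write $v=u\circ X$ and $\pi=\tilde\pi\circ X$. Then $\partial_tA=A\,(\dv u\,I-\nabla u)\circ X$ and $A^T\nabla\pi=J\,\nabla\tilde\pi\circ X$. Hence
\[
\partial_tA^T\nabla\pi=J\big(\dv u\,\nabla\tilde\pi-\nabla u^T\nabla\tilde\pi\big)\circ X=J\,\big(\dv(\nabla\tilde\pi\otimes u-(u\cdot\nabla\tilde\pi)I)\big)\circ X .
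\]
The first assertion follows from \eqref{piola}.

Suppose now that $\partial_t\nabla\pi+\nabla Q=0$. Then $\Sd_k\nabla\pi=-\int_0^t\nabla\Sd_kQ$ is absolutely continuous in $B$. By the first assertion, the expression \eqref{gradv} for the pair $(\Sd_k\nabla\pi,\Sd_kQ)$ equals $A^T(\partial_t\Sd_k\nabla\pi+\nabla\Sd_kQ)=0$. It remains to let $k\to\infty$.
\end{proof}

With $D_A(w)=\nabla w\,A+A^T\nabla w^T$, define
\[
\LL_v(w,\nabla P)=\big(\partial_t(\rho_0w)-\dv(\nu_0D_A(w)A^T)+\nabla_vP,\ \QQ(Aw)\big).
\]
Thus $\LL_0=\LL$. By \eqref{piola}, $\dv(Aw)=\operatorname{tr}(A\nabla w)$, which controls $\nabla\QQ(Aw)$ in $L^1_T(B)$. Together with \eqref{Aest} and Lemma \ref{LH}(ii), this shows that $\LL_v$ maps $\EE_T\times\GG_T$ into $\FF_T\times\QQ\EE_T$, with
\[
\|\LL_v-\LL_{v'}\|\le C(1+M)[v-v']_T .
\]
By Theorem \ref{T4} and a Neumann series, there is $K_1=Ce^{CM}$ such that, for $[v]_T,[v']_T\le1/K_1$,
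\begin{equation}\label{Linv}
\|\LL_v^{-1}\|\le K_1,\qquad\|\LL_v^{-1}-\LL_{v'}^{-1}\|\le K_1[v-v']_T .
\end{equation}
We denote by $\Phi(v)$ the velocity component of $\LL_v^{-1}(\delta_0m_0,0)$.

The next lemma is the reason why Definition \ref{def} needs no hypothesis of regularity in time.

\begin{lemma}\label{weak}
Let $T<\infty$ and $[v]_T\le1/K_1$. Suppose that $[w]_T<\infty$, $\nabla\pi\in L^2_T(B)$, $Q\in L^1_T(B)$, and that $\LL_v(w,\nabla P)=(\delta_0m_0,0)$ in the sense of distributions, with $\nabla_vP$ given by \eqref{gradv}. Then $w=\Phi(v)$.
\end{lemma}

\begin{proof}
The time mollifications $(w_\eps,\nabla P_\eps)$ belong to $\EE_T\times\GG_T$ by Lemma \ref{LH}(i). We compare $\LL_v(w_\eps,\nabla P_\eps)$ with the mollified equation.

The first component equals
\[
(\delta_0m_0)_\eps+\partial_t\big(A^T\nabla\pi_\eps-(A^T\nabla\pi)_\eps\big)+\dv F^\eps,
\]
where $F^\eps\to0$ in $L^1_T(B)$. Indeed, the terms under the divergence in $\LL_v$ depend continuously on $(\nabla w,\nabla\pi,Q)\in L^1_T(B)\times L^2_T(B)\times L^1_T(B)$. By Lemma \ref{LH}(iii), this component tends to $\delta_0m_0$ in $\FF_T$.

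The second component is $\QQ(Aw_\eps-(Aw)_\eps)$, which tends to zero in $\HH_T$ for the same reason. Its divergence $\operatorname{tr}(A\nabla w_\eps)$ tends to $\operatorname{tr}(A\nabla w)=0$ in $L^1_T(B)$. So it tends to zero in $\EE_T$.

By \eqref{Linv}, $w_\eps\to\Phi(v)$ in $\EE_T$. Since also $w_\eps\to w$ in $L^2_T(B)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\emph{The change of variables.} Relation \eqref{mom} holds if and only if
\begin{equation}\label{euler}
\partial_t(\rho u+\nabla\tilde\pi)+\dv\big(\rho u\otimes u-\mu(\rho)D(u)\big)+\nabla\tilde Q=\delta_0m_0
\end{equation}
for some $\nabla\tilde\pi\in L^2_T(B)$ and $\tilde Q\in L^1_T(B)$. In one direction, take $\nabla\tilde\pi=-\QQ(\rho u)$ and $\nabla\tilde Q=\QQ\dv(\mu(\rho)D(u)-\rho u\otimes u)$. In the other, integrate in time and apply $\PP$.

Suppose that $[v]_T$ is small and $J=1$. We relate the two sets of unknowns by
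\[
u\circ X=v,\qquad\rho\circ X=\rho_0,\qquad\tilde\pi\circ X=\pi,\qquad\tilde Q\circ X=Q+v\cdot A^T\nabla\pi .
\]
By Proposition \ref{compo}, this correspondence preserves all the spaces involved. With $z=\rho u+\nabla\tilde\pi$, equation \eqref{euler} reads
\[
\partial_tz+\dv(z\otimes u)=\dv\big(\mu(\rho)D(u)+\nabla\tilde\pi\otimes u-\tilde QI\big)+\delta_0m_0 .
\]
By Proposition \ref{change}, this is equivalent to
\[
\partial_t(\rho_0v+A^T\nabla\pi)=\dv\big(\nu_0D_A(v)A^T+\Theta_v(\nabla\pi)-QA^T\big)+\delta_0m_0 .
\]
Also, $\dv u=0$ is equivalent to $\dv(Av)=0$. Hence the Eulerian system is equivalent to
\begin{equation}\label{lag}
\LL_v(v,\nabla P)=(\delta_0m_0,0).
\end{equation}

\emph{Existence.} By \eqref{Linv} and Lemma \ref{LH}(iv), on the ball $[v]_T\le1/K_1$ we have
\[
[\Phi(v)]_T\le CK_1\eps_T(m_0),\qquad[\Phi(v)-\Phi(v')]_T\le CK_1\eps_T(m_0)[v-v']_T .
\]
If \eqref{small} holds with $K\ge2CK_1^2$, then $\Phi$ is a contraction of this ball. Its fixed point $v$ solves \eqref{lag}. Since $\partial_tJ=\dv(Av)=0$, we have $J=1$. The change of variables then gives a solution in the sense of Definition \ref{def}. The bounds on $\rho$ and $[u]_T$, and the continuity of $\rho$ in time, come from Proposition \ref{compo}. The bound on $m-m_0$ follows from \eqref{mom}.

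\emph{Continuous dependence.} The operator $\LL_v$ depends in a Lipschitz way on $\rho_0-\bar\rho\in B$. Hence the fixed point is a Lipschitz function of $(\rho_0,m_0)$ for the norm $[\cdot]_T$. For finite $T$, convergence of $v$ implies uniform convergence of $X$ and convergence of $\nabla X$ in $\mathcal C([0,T];B)$. We apply Proposition \ref{compo} to
\[
\rho=\rho_0\circ X^{-1},\qquad u=v\circ X^{-1},\qquad\nabla u=(\nabla v\,A)\circ X^{-1},
\]
and use dominated convergence in time. This gives the convergence of $(\rho,u)$, and \eqref{mom} gives that of $m$.

\emph{Uniqueness.} Let $(\rho,u)$ be any solution and let $X$ be the flow of $u$. Then $J=1$ and $\rho\circ X=\rho_0$. For $T'$ small enough, Proposition \ref{compo} shows that $v=u\circ X$ satisfies $[v]_{T'}\le1/K_1$, and we may also assume \eqref{small} on $[0,T')$. The field $v$ solves \eqref{lag} in the sense of Lemma \ref{weak}, so it is the unique fixed point of $\Phi$.

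Two solutions with the same data therefore agree for a short time. As $(\rho-\bar\rho,m)$ is continuous in $B\times Y$, the argument can be restarted at the endpoint of any interval on which they agree. This proves Theorem \ref{T3}.

\subsection{Proof of Theorem \ref{T1}}

By Proposition \ref{prod}, $m_0=\PP(\rho_0u_0)$ satisfies $\|m_0\|_Y\le C(1+M)\|u_0\|_Y$, and it depends continuously on the data. Let $(\rho,u)$ be a solution given by Theorem \ref{T3}. We show that it has the announced regularity on the whole of $[0,T)$.

Since $n/q\le1+n/p$, Proposition \ref{compo} shows that $a=\rho-\bar\rho$ is continuous in $B_q$, with norm at most $CM$. By Proposition \ref{Ppress}, the operators $\mathcal T(t)=\PP(\rho(t)\,\cdot)$ are invertible on $\PP Y$. Their inverses are bounded by $K$ and are norm-continuous in $t$.

For almost every $t$, we have $u(t)\in B$ and $\mathcal T(t)u(t)=m(t)\in B\cap Y$. Proposition \ref{Ppress} then shows that $u(t)\in Y$. Thus
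\[
u=\mathcal T^{-1}m\in\mathcal C_b([0,T);Y),\qquad u(0)=u_0 .
\]

To find $\partial_tu$, we start from
\[
\mathcal T(t+h)\big(u(t+h)-u(t)\big)=m(t+h)-m(t)-\PP\big((a(t+h)-a(t))u(t)\big).
\]
The transport equation and $\dv u=0$ give
\[
(a(t+h)-a(t))u(t)=\int_t^{t+h}\Big(a(s)\dv\big(u(t)\otimes u(s)\big)-\dv\big(a(s)u(t)\otimes u(s)\big)\Big)\,ds .
\]
We have $u\in L^2_T(B)$, and $B_q$ multiplies both $B$ and $Y$. After division by $h$, the last expression therefore converges in $L^1_{loc}(Y)$ to $a\dv(u\otimes u)-\dv(au\otimes u)$. We obtain
\[
\partial_tu=\mathcal T^{-1}\PP\big(\dv(\mu(\rho)D(u))-\rho\dv(u\otimes u)\big),
\]
and also $\partial_t(\rho u)+\dv(\rho u\otimes u)=\rho(\partial_tu+\dv(u\otimes u))$. Hence \eqref{NS} holds with
\[
\nabla P=\QQ\big(\dv(\mu(\rho)D(u))-\rho\partial_tu-\rho\dv(u\otimes u)\big),
\]
and $\|(\partial_tu,\nabla^2u,\nabla P)\|_{L^1_T(Y)}\le K([u]_T+[u]_T^2)$.

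These formulas, Theorem \ref{T3} and Proposition \ref{compo} give the global estimate and the continuous dependence. Finally, any solution in the class of Theorem \ref{T1} belongs to $L^2_T(B)$ by interpolation, so it is a solution in the sense of Definition \ref{def}. This proves uniqueness.

\subsection{Proof of Theorem \ref{T2}}

Decreasing $p$ if necessary, we assume that $\frac1p+\frac1q=\frac1n$. Note that $n<p,q<r$. We construct small oscillating data whose momentum converges in $Y_r$ to a large field.

\emph{Step 1: the limiting momentum.} Let $\theta\neq0$ be a real Schwartz function with spectrum in $\{4/3\le|\xi|\le3/2\}$, so that $\DD_0\theta=\theta$. Put
\[
h_N(x)=N^{-3/4}\sum_{j=1}^N2^j\theta(2^jx).
\]
Then $|h_N(x)|\le CN^{-3/4}\min(2^N,|x|^{-1},|x|^{-2})$. Therefore
\[
\|h_N\|_{L^n}\le CN^{1/n-3/4}\to0,\qquad\|\PP(h_Ne_1)\|_{\dot B^{-1}_{\infty,1}}=N^{1/4}\|\PP(\theta e_1)\|_{L^\infty}\to\infty .
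\]
Factor $h_N=|h_N|^{n/q}\cdot\operatorname{sgn}(h_N)|h_N|^{n/p}$. Approximate the two factors, in $L^q$ and $L^p$ respectively, by real Schwartz functions with compact spectrum. The $\dot B^{-1}_{\infty,1}$ norm is lower semicontinuous for convergence in $L^n$. We thus find such functions $\zeta,\psi$ for which $\|\zeta\|_{L^q}+\|\psi\|_{L^p}$ is as small as we wish, while
\[
g=\tfrac12\PP(\zeta\psi e_1)
\]
is as large as we wish in $\dot B^{-1}_{\infty,1}$. Note that $g\in Y_r$, since $L^1\cap L^\infty\hookrightarrow Y_r$.

\emph{Step 2: the data.} With $\zeta,\psi$ fixed and $k$ large, set
\[
\rho_0^k=\bar\rho+2^{-kn/q}\zeta\cos(2^kx_2),\qquad u_0^k=2^{kn/q}\PP\big(\psi\cos(2^kx_2)e_1\big).
\]
Both $\rho_0^k-\bar\rho$ and $u_0^k$ are Schwartz functions with frequencies of size $2^k$. Hence
\[
\|\rho_0^k-\bar\rho\|_{B_q}\le C\|\zeta\|_{L^q},\qquad\|u_0^k\|_{Y_p}\le C\|\psi\|_{L^p},\qquad\|\rho_0^k-\bar\rho\|_{B_r}+\|u_0^k\|_{Y_r}\to0 .
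\]
The field $\QQ(\psi\cos(2^kx_2)e_1)=\nabla\Delta^{-1}(\partial_1\psi\cos(2^kx_2))$ is $O(2^{-k})$ in $L^1\cap L^\infty$. It follows that
\[
(\rho_0^k-\bar\rho)u_0^k=\tfrac12\zeta\psi e_1+\tfrac12\zeta\psi\cos(2^{k+1}x_2)e_1+O_{L^1\cap L^\infty}(2^{-k}).
\]
The middle term is $O(2^{k(n/r-1)})$ in $Y_r$. Thus $m_0^k=\PP(\rho_0^ku_0^k)\to g$ in $Y_r$.

\emph{Step 3: the solutions.} Apply Theorem \ref{T3} with exponent $r$, with $M=1$ and with the density bounds $\bar\rho/2$ and $2\bar\rho$. Choose $T<\eps$ so that $2K\eps_T(g)\le1$. For large $k$, the solution $(\rho^k,u^k)$ exists on $[0,T)$, and
\[
[u^k]_T\le1,\qquad\|m^k-g\|_{L^\infty_T(Y_r)}\le2 .
\]
By the preceding subsection, it belongs to the class of Theorem \ref{T1} with exponents $(r,n)$. Moreover,
\[
\|m^k-\bar\rho u^k\|_{L^2_T(B_r)}\le C\|\rho_0^k-\bar\rho\|_{B_r}[u^k]_T\to0 .
\]
So there are $t_k\in(0,T)$ such that $m^k(t_k)-\bar\rho u^k(t_k)\to0$ in $L^\infty$. Considering finitely many dyadic blocks at a time, we obtain
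\[
\bar\rho\,\liminf_{k\to\infty}\|u^k(t_k)\|_{\dot B^{-1}_{\infty,1}}\ge\|g\|_{\dot B^{-1}_{\infty,1}}-C,
\]
where $C$ depends only on $n$ and $r$. In view of Step 1, this proves Theorem \ref{T2}.

\section{Appendix}

We use the Littlewood--Paley decomposition of \cite[Chapter 2]{BCD}. Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi=1$ for $|\xi|\le3/4$ and $\chi=0$ for $|\xi|\ge4/3$. The operator $\Sd_j$ has symbol $\chi(2^{-j}\xi)$, and $\DD_j=\Sd_{j+1}-\Sd_j$. The space $\dot B^s_{p,r}$ consists of the tempered distributions $u$ such that $\Sd_ju\to0$ uniformly as $j\to-\infty$ and $(2^{js}\|\DD_ju\|_{L^p})_j\in\ell^r$. We write $\mathcal S_0$ for the Schwartz functions whose spectrum is a compact subset of $\R^n\setminus\{0\}$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

The following facts are classical. For $p<\infty$ and $s\le n/p$, the space $\dot B^s_{p,1}$ is complete and $\mathcal S_0$ is dense in it. The spaces $B_p$ and $Y_p$ increase with $p$, and $Y_p=\dv B_p$. Elements of $B_p$ are continuous and vanish at infinity. We have $\dot B^{n/p-\sigma}_{p,1}\hookrightarrow L^{n/\sigma}$ for $0<\sigma\le n/p$. For $s<0$, the norm of $\dot B^s_{p,\infty}$ is equivalent to $\sup_j2^{js}\|\Sd_ju\|_{L^p}$.

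If a symbol satisfies the Mikhlin bounds of all orders, then its $j$-th dyadic piece has a kernel bounded by $C_N2^{jn}\langle2^jx\rangle^{-N}$ for every $N$. The multiplier is bounded on the above Besov spaces, including for $p=1$, and on $L^r$ for $1<r<\infty$.

\subsection{Commutator and product estimates}

The next statement collects standard consequences of Bony's decomposition and of the composition estimates; see \cite[Chapter 2]{BCD} and the Appendix of \cite{Bur}.

\begin{proposition}\label{prod}
Let $1\le p,q<\infty$. The product is continuous
\begin{itemize}
\item from $B_p\times\dot B^s_{q,1}$ to $\dot B^s_{q,1}$, if $q\le p$ and $0<s\le n/p$;
\item from $B_q\times Y_p$ to $Y_{\max(p,q)}$, if $\frac1p+\frac1q>\frac1n$.
\end{itemize}
If $F$ is smooth on $(0,\infty)$ and $\rho_\star\le\rho\le\rho^\star$, then $\|F(\rho)-F(\bar\rho)\|_{B_p}\le C\|\rho-\bar\rho\|_{B_p}$. The map $\rho-\bar\rho\mapsto F(\rho)-F(\bar\rho)$ is Lipschitz on bounded sets of such functions.
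\end{proposition}

\begin{proposition}\label{comm}
If $p,q<\infty$ and $\frac1p+\frac1q>\frac1n$, then $\|[\PP,a]g\|_{L^n}\le C\|a\|_{B_q}\|g\|_{Y_p}$.
\end{proposition}

\begin{proof}
Increasing the exponents, we may assume that $p,q>n$ while keeping the hypothesis. Then $\frac1{q_1}=\frac1p+\frac1q$ defines $q_1\in(1,n)$, and it suffices to estimate the commutator in $Y_{q_1}\hookrightarrow L^n$. Write
\[
ag=\dot T_ag+\dot T'_ga,\qquad\dot T_ag=\sum_j\Sd_{j-1}a\,\DD_jg,\qquad\dot T_g'a=\sum_j\Sd_{j+2}g\,\DD_ja .
\]
Since $n/p<1$, we have $\|\Sd_{j+2}g\|_{L^p}\le C2^{j(1-n/p)}\|g\|_{Y_p}$. Since $n/q_1>1$, it follows that $\dot T'_ga$ and $\dot T'_{\PP g}a$ are bounded in $Y_{q_1}$.

The $j$-th term of $[\PP,\dot T_a]g$ has its spectrum in an annulus of size $2^j$. By the mean value formula, its $L^{q_1}$ norm is at most
\[
C2^{-j}\|\nabla\Sd_{j-1}a\|_{L^q}\|\DD_jg\|_{L^p}\le C2^{-jn/q}\|a\|_{B_q}\|\DD_jg\|_{L^p},
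\]
because $n/q<1$. Summation over $j$ completes the proof.
\end{proof}

\subsection{Properties of Lagrangian coordinates}

Our conventions are $(\nabla u)_{ij}=\partial_ju_i$, $(z\otimes u)_{ij}=z_iu_j$ and $(\dv F)_i=\sum_j\partial_jF_{ij}$. Let $X$ be a $\mathcal C^1$ diffeomorphism, $J=\det\nabla X>0$ and $A=J(\nabla X)^{-1}$. The Piola identity $\dv A^T=0$ gives
\begin{equation}\label{piola}
J\,(\dv F)\circ X=\dv\big((F\circ X)A^T\big),\qquad\dv(Aw)=\operatorname{tr}(A\nabla w).
\end{equation}
The two statements below are variants of those in the Appendix of \cite{DM}.

\begin{proposition}\label{compo}
Let $1\le q\le p<\infty$ and $0<s\le\min(n/q,1+n/p)$. There is $\alpha=\alpha(n,p)>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\|\nabla X-I\|_{B_p}\le\alpha$, then $X$ is a $\mathcal C^1$ diffeomorphism and $\|g\circ X^{\pm1}\|_{\dot B^s_{q,1}}\le C\|g\|_{\dot B^s_{q,1}}$.
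\item[(ii)] If such maps satisfy $X_k\to X$ locally uniformly and $\nabla X_k-\nabla X\to0$ in $B_p$, then $g\circ X_k^{\pm1}\to g\circ X^{\pm1}$ in $\dot B^s_{q,1}$ for each $g\in\dot B^s_{q,1}$.
\item[(iii)] If $[u]_T$ is small enough, then the flow $X$ of $u$ satisfies the hypothesis of (i) on $[0,T)$, and $[u\circ X]_T\le C[u]_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\alpha$ so that $|\nabla X-I|\le1/2$ and $\|(\nabla X)^{-1}-I\|_{B_p}\le C$. We prove the bound in (i) for Schwartz functions and all $0<s\le1+n/p$; the statement then follows by density. For $s<1$ it follows by interpolation between $L^q$ and $\dot W^{1,q}$. For $s>1$ it follows from the bound for $s-1$, from Proposition \ref{prod}, and from
\[
\nabla(g\circ X)=\nabla X^T(\nabla g)\circ X,\qquad\nabla(g\circ X^{-1})=\big((\nabla X)^{-T}\nabla g\big)\circ X^{-1}.
\]
The case $s=1$ is obtained by interpolation between nearby values.

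For (ii), we may assume by density that $g\in\mathcal C_c^\infty$. Convergence then holds in $L^q$, and the sequence is bounded in the norm of $\dot B^{1+n/p}_{q,1}$. Interpolation gives the result for $s<1+n/p$. The endpoint follows from the case $s=n/p$ and the displayed formulas.

For (iii), consider the Picard iterates $X^0=y$, $X^{k+1}=y+\int_0^tu\circ X^k\,ds$. By (i) and induction, $\|\nabla X^k-I\|_{B_p}\le C\|\nabla u\|_{L^1_T(B_p)}\le\alpha$. The iterates converge to $X$, and the bound passes to the limit by the Fatou property. Applying (i) once more gives the estimate of $u\circ X$.
\end{proof}

\begin{proposition}\label{change}
Let $X$ be the flow of a divergence free field $u$ with $[u]_T<\infty$, extended by the identity for $t<0$. Let $z\in L^2_T(L^\infty)$, $F\in L^1_T(L^\infty)$ and $m_0\in Y_p$. Then
\[
\partial_tz+\dv(z\otimes u)=\dv F+\delta_0m_0\quad\Longleftrightarrow\quad\partial_t(z\circ X)=\dv\big((F\circ X)A^T\big)+\delta_0m_0 .
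\]
\end{proposition}

\begin{proof}
The distribution $m_0$ is the divergence of a bounded continuous function. By mollification, both weak formulations therefore extend to compactly supported test functions $\varphi$ such that $\varphi$ and $\nabla\varphi$ are continuous and $\partial_t\varphi\in L^2_t(L^\infty)$. This class contains the compositions of smooth test functions with $X$ and $X^{-1}$. For $\psi=\varphi\circ X$ we have
\[
\partial_t\psi=(\partial_t\varphi+u\cdot\nabla\varphi)\circ X,\qquad\nabla\psi\,A=(\nabla\varphi)\circ X,\qquad\psi(0)=\varphi(0).
\]
Since $X$ preserves volume, the change of variables turns one formulation into the other.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abidi} H. Abidi, \'Equation de Navier--Stokes avec densit\'e et viscosit\'e variables dans l'espace critique, \emph{Rev. Mat. Iberoam.} 23 (2007), 537--586.

\bibitem{AGZ1} H. Abidi, G. Gui, P. Zhang, On the wellposedness of three-dimensional inhomogeneous Navier--Stokes equations in the critical spaces, \emph{Arch. Ration. Mech. Anal.} 204 (2012), 189--230.

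\bibitem{AGZ2} H. Abidi, G. Gui, P. Zhang, Well-posedness of 3-D inhomogeneous Navier--Stokes equations with highly oscillatory initial velocity field, \emph{J. Math. Pures Appl.} 100 (2013), 166--203.

\bibitem{AP} H. Abidi, M. Paicu, Existence globale pour un fluide inhomog\`ene, \emph{Ann. Inst. Fourier} 57 (2007), 883--917.

\bibitem{ABHN} W. Arendt, C. Batty, M. Hieber, F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Bur} C. Burtea, Optimal well-posedness for the inhomogeneous incompressible Navier--Stokes system with general viscosity, \emph{Anal. PDE} 10 (2017), 439--479; arXiv:1608.02378.

\bibitem{CMZ} Q. Chen, C. Miao, Z. Zhang, On the ill-posedness of the compressible Navier--Stokes equations in the critical Besov spaces, arXiv:1109.6092.

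\bibitem{Dan} R. Danchin, Density-dependent incompressible viscous fluids in critical spaces, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 133 (2003), 1311--1334.

\bibitem{DHMT} R. Danchin, M. Hieber, P. B. Mucha, P. Tolksdorf, Free boundary problems via Da Prato--Grisvard theory, arXiv:2011.07918.

\bibitem{DM} R. Danchin, P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, \emph{Comm. Pure Appl. Math.} 65 (2012), 1458--1480.

\bibitem{DW} R. Danchin, S. Wang, Global unique solutions for the inhomogeneous Navier--Stokes equations with only bounded density, in critical regularity spaces, \emph{Comm. Math. Phys.} 399 (2023).

\bibitem{dS} G. S. de Souza, The atomic decomposition of Besov--Bergman--Lipschitz spaces, \emph{Proc. Amer. Math. Soc.} 94 (1985).

\bibitem{DK} H. Dong, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, \emph{Comm. Partial Differential Equations} 42 (2017), 417--435.

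\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang, Z. Zhang, Global well-posedness and self-similar solution of the inhomogeneous Navier--Stokes system, preprint, 2024.

\bibitem{Hu} R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang, Z. Zhang, Solutions of the 3D inhomogeneous incompressible Navier--Stokes system with initial velocity in $VMO^{-1}$, arXiv:2606.20207.

\bibitem{IO} T. Iwabuchi, T. Ogawa, Ill-posedness for the compressible Navier--Stokes equations under barotropic condition in limiting Besov spaces, \emph{J. Math. Soc. Japan} 74 (2022).

\bibitem{LS} O. A. Ladyzhenskaya, V. A. Solonnikov, Unique solvability of an initial- and boundary-value problem for viscous incompressible nonhomogeneous fluids, \emph{J. Soviet Math.} 9 (1978), 697--749.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1: Incompressible Models}, Oxford University Press, 1996.

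\bibitem{NW} D. Niu, L. Wang, Global well-posedness of 3D inhomogenous incompressible Navier--Stokes equations with density-dependent viscosity, arXiv:2401.13265.

\bibitem{Wan} R. Wan, Ill-posedness for the 3D inhomogeneous Navier--Stokes equations in the critical Besov space near $L^6$ framework, arXiv:1609.04551.

\bibitem{Wang} B. Wang, Ill-posedness for the Navier--Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, arXiv:1403.2461.

\bibitem{Xu} H. Xu, Maximal $L^1$ regularity for solutions to inhomogeneous incompressible Navier--Stokes equations, arXiv:2103.11513.

\bibitem{XLZ} H. Xu, Y. Li, X. Zhai, On the well-posedness of 2-D incompressible Navier--Stokes equations with variable viscosity in critical spaces, arXiv:1510.08196.

\bibitem{ZY} X. Zhai, Z. Yin, Global well-posedness for the 3D incompressible inhomogeneous Navier--Stokes equations and MHD equations, arXiv:1608.02048.

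\bibitem{Zhang} P. Zhang, Global Fujita--Kato solution of 3-D inhomogeneous incompressible Navier--Stokes system, \emph{Adv. Math.} 363 (2020), 107007.

\end{thebibliography}

\end{document}
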